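\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\scol}{scol}
\DeclareMathOperator{\SReach}{SReach}
\DeclareMathOperator{\join}{join}
\DeclareMathOperator{\thin}{thin}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Polynomial expansion does not bound twin-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnet, Geniet, Kim, Thomass\'e, and Watrigant asked whether every graph class with polynomial expansion has bounded twin-width.
We show that the answer is no.
We construct an explicit monotone class of unbounded twin-width whose $r$th strong coloring numbers are $\mathcal O(r\log^4 r)$ and whose $n$-vertex members have balanced separators of size $\mathcal O(\sqrt n\log^4 n)$.
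Up to the logarithmic factors, these are the bounds for planar graphs.
The lower bound rests on a congestion and averaging argument, resembling the one that Micek and Ueckerdt use for grids, which we apply to balls of small radius in the quotients of a contraction sequence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our graphs are finite and simple, and logarithms are to base $2$.
Let $\calP$ be a partition of the vertex set of a graph $G$.
Two distinct parts are \emph{adjacent} if some edge of $G$ joins them, and they form a \emph{red pair} if there is both an edge and a non-edge between them.
A \emph{contraction sequence} of an $n$-vertex graph $G$ is a sequence $\calP_0,\dots,\calP_{n-1}$ of partitions of $V(G)$, where $\calP_0$ consists of singletons and $\calP_{t+1}$ arises from $\calP_t$ by merging two parts.
The \emph{twin-width} $\tww(G)$ is the least $d$ for which $G$ has a contraction sequence such that, in each $\calP_t$, every part belongs to at most $d$ red pairs.

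Twin-width is due to Bonnet, Kim, Thomass\'e, and Watrigant~\cite{TwwI}, who proved that it is bounded on proper minor-closed classes and on grids of any fixed dimension.
These classes are also the standard examples of polynomial expansion.
A \emph{depth-$r$ minor} of $G$ is obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$, and $\nabla_r(G)$ is the largest ratio $|E(H)|/|V(H)|$ of such a minor $H$.
A class has \emph{polynomial expansion} if $\nabla_r$ is bounded on it by a polynomial in $r$.
A \emph{balanced separator} of an $n$-vertex graph is a vertex set whose removal leaves components with at most $n/2$ vertices each.
By a theorem of Dvo\v{r}\'ak and Norin~\cite{DN16}, a monotone (that is, subgraph-closed) class has polynomial expansion exactly when it has balanced separators of size $\mathcal O(n^{1-\varepsilon})$ for some $\varepsilon>0$.

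Bonnet, Geniet, Kim, Thomass\'e, and Watrigant~\cite{TwwII} asked whether polynomial expansion implies bounded twin-width.
They showed that classes of bounded twin-width are \emph{small}, meaning that they have at most $n!\,c^n$ labeled $n$-vertex members, and deduced that cubic graphs have unbounded twin-width.
This counting argument cannot answer their question, since classes with polynomial expansion are small as well~\cite{DN10}.
The closest negative result that we know of is by Dujmovi\'c, Eppstein, Hickingbotham, Morin, and Wood~\cite{DEHMW}, who found a class with polynomial expansion and unbounded stack number.
Their class does have bounded twin-width.

We control expansion through the strong coloring numbers of Kierstead and Yang~\cite{KY03}.
Given a linear ordering $\sigma$ of $V(G)$ and a vertex $v$, write $\SReach_r[G,\sigma,v]$ for the set of vertices $u\leq_\sigma v$ that are joined to $v$ by a path with at most $r$ edges whose internal vertices all come after $v$.
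Then $\scol_r(G)$ is the minimum over $\sigma$ of the largest size of such a set.

We answer the question in the negative, with graphs whose strong coloring numbers are almost linear.

\begin{thm}\label{thm:main}
For every integer $k\geq80$ there is a graph $G_k$ such that
\[
\tww(G_k)\geq 4^k-1\geq\log\log|V(G_k)|
\]
and
\[
\scol_r(G_k)\leq 2^{23}\,r\log^4 r\qquad\text{for every $r\geq2$.}
\]
The class $\calC$ of all subgraphs of the graphs $G_k$ has unbounded twin-width, satisfies $\nabla_r=\mathcal O(r\log^4r)$, and has balanced separators of size $\mathcal O(\sqrt n\log^4n)$.
\end{thm}

The proof has parallels with the recent lower bound of Micek and Ueckerdt~\cite{MU26} on the strong coloring numbers of grids.
They fix a canonical family of paths, bound the proportion of the family that one obstacle can spoil, and average.
This yields sets of bounded radius, which they examine from a vertex that is extremal in the given ordering.
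In our setting the obstacles are themselves sets of bounded radius, namely balls in the quotients of a contraction sequence.
Examining a ball from its first vertex to be contracted shows that few balls matter on any given set.
The canonical family consists of all ways of picking one vertex from each of $p$ disjoint pairs, so it is indexed by the grid $\{0,1\}^p$.
A single ball spoils an exponentially small proportion of this family.
We can therefore halve a set many times, mixing in fresh vertices as we go, and still end with a set that fits in no ball.
The fresh vertices are what keeps the expansion low.

Other ingredients have precedents too.
Alternately merging and halving samples is the merge-and-reduce method of Munro and Paterson~\cite{MP80} and Matou\v{s}ek~\cite{Mat95}.
Attaching a new copy of a structure to each of its distinguished sets is familiar from Burling's construction~\cite{Bur65}.
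Lemma~\ref{lem:balls} is related to the lower bound for short subdivisions of cliques in~\cite{TwwII} and to the linear neighborhood complexity of graphs of bounded twin-width, see~\cite{BFLP}.
Grohe, Kreutzer, Rabinovich, Siebertz, and Stavropoulos~\cite{GKRSS} also used subdivisions to obtain counterexamples with polynomial strong coloring numbers.

By~\cite{DN10}, the class $\calC$ is small.
It is thus an explicit counterexample to the conjecture from~\cite{TwwII} that small hereditary classes have bounded twin-width.
That conjecture was first refuted by Bonnet, Geniet, Tessera, and Thomass\'e~\cite{TwwVII}, with a non-explicit construction from group theory.
Planar graphs have strong coloring numbers at most $5r+1$~\cite{HOQRS} and balanced separators of size $\mathcal O(\sqrt n)$~\cite{LT79}.
We do not know whether the factors $\log^4r$ and $\log^4n$ in Theorem~\ref{thm:main} can be removed.

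\section{Proof}\label{sec:proof}

Let $U$ be a finite set, let $\calA$ be a finite family of subsets of $U$ (repetitions are allowed), and let $h\geq2$ be an integer.
The graph $G(\calA,h)$ is defined as follows.
Start with the elements of $U$, which we call \emph{terminals}.
For each $A\in\calA$, add a new vertex $c_A$, called a \emph{center}, and join it to each element of $A$ by a path of length $h$ with new internal vertices.
This graph has no cycle of length $4$.

A family $\calB$ of subsets of $U$ is \emph{$K$-anchored} if
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} every member of $\calB$ has at most $K$ elements, and
\item\label{A2} for every $W\subseteq U$ there is a subfamily $\calB_W\subseteq\calB$ of size at most $K|W|$ such that each nonempty set $B\cap W$ with $B\in\calB$ is contained in a member of $\calB_W$.
\end{enumerate}
In that case, for every $U'\subseteq U$, the \emph{restriction} $\{B\cap U'\mid B\in\calB\}$ is a $K$-anchored family on $U'$.

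Our first lemma extracts an anchored family from a contraction sequence.
It is the only place where the definition of twin-width is used.

\begin{lemma}\label{lem:balls}
Let $M,h\geq2$ and $D\geq M+1$ be integers, and let $\calA$ be a nonempty family of $M$-element subsets of $U$.
If $\tww(G(\calA,h))\leq D-2$, then there is a $D^h$-anchored family $\calB$ on $U$ such that every member of $\calA$ is contained in a member of $\calB$.
\end{lemma}

\begin{proof}
Fix a contraction sequence $\calP_0,\dots,\calP_{n-1}$ that witnesses the bound on the twin-width.
Call a part \emph{open} unless it consists of a single terminal.
A part that contains an open part of an earlier partition is again open.

We claim that an open part $P\in\calP_t$ is adjacent to at most $D-1$ parts of $\calP_t$.
If $|P|=1$, then its vertex is not a terminal and has degree at most $M\leq D-1$.
If $|P|\geq2$, then at most one part is completely joined to $P$, as there is no $4$-cycle.
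All other parts adjacent to $P$ form red pairs with it, and there are at most $D-2$ of those.
This proves the claim.

For a terminal $u$, let $t_u$ be the last index with $\{u\}\in\calP_{t_u}$.
In the next step, $\{u\}$ is merged with some part $Q$.
Apart from $Q$, every part adjacent to $\{u\}$ in $\calP_{t_u}$ is adjacent to the open part $Q\cup\{u\}$ in $\calP_{t_u+1}$.
Hence
\begin{equation}\label{eq:last}
\text{$\{u\}$ is adjacent to at most $D$ parts of $\calP_{t_u}$.}
\end{equation}

A \emph{route at time $t$} is a sequence $P_0,\dots,P_h$ of parts of $\calP_t$ such that consecutive parts are equal or adjacent, $P_0,\dots,P_{h-1}$ are open, and $P_h$ consists of a single terminal.
For an open part $P\in\calP_t$, define the \emph{ball}
\[
B(t,P)=\{u\in U\mid\text{some route at time $t$ leads from $P$ to $\{u\}$}\}.
\]
Let $\calB$ be the family of all balls, over all times $t$.
Each $A\in\calA$ is contained in $B(0,\{c_A\})$.
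By the claim, at most $D^h$ routes at time $t$ start in a given part, which gives~\ref{A1}.

To verify~\ref{A2}, fix $W\subseteq U$ and put
\[
\calB_W=\{B(t_u,P)\mid u\in W,\ \text{$P\in\calP_{t_u}$ is open},\ u\in B(t_u,P)\}.
\]
Read backwards, a route at time $t_u$ that ends in $\{u\}$ has at most $D$ options for its first step by~\eqref{eq:last}, and at most $D$ options for each further step by the claim.
So $|\calB_W|\leq D^h|W|$.

Now suppose that $Z=B(t,P)\cap W$ is nonempty, and choose $u\in Z$ with $t_u$ smallest.
Then $t\leq t_u$, and every element of $Z$ is still a singleton part of $\calP_{t_u}$.
Let $P'$ be the part of $\calP_{t_u}$ that contains $P$.
For $z\in Z$, take a route at time $t$ from $P$ to $\{z\}$ and replace each of its parts by the part of $\calP_{t_u}$ containing it.
The result is a route at time $t_u$ from $P'$ to $\{z\}$.
Thus $Z\subseteq B(t_u,P')$.
This ball contains $u$, so it belongs to $\calB_W$.
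\end{proof}

It remains to build set families that no anchored family can cover.
An \emph{array} of dimension $m$ is an injective map $a$ defined on the set $\{0,1\}^m$ of binary words of length $m$.
Its values are its \emph{entries}, and we also write $a$ for the set of its entries.
A \emph{system} $S$ of dimension $m$ consists of a finite linearly ordered set $V(S)$ and a nonempty family of arrays of dimension $m$ with entries in $V(S)$.
We use two operations on systems.

The system $\join(S)$ has dimension $m+1$.
Take one copy of $S$, called the \emph{root}, and for every array $a$ of the root take a further copy $S_a$ of $S$, called a \emph{child}.
All these copies are disjoint and keep their orderings.
They are placed one after another, beginning with the root.
For every array $a$ of the root and every array $b$ of $S_a$, the system $\join(S)$ has the array
\[
0x\mapsto a(x),\qquad 1x\mapsto b(x)\qquad(x\in\{0,1\}^m),
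\]
and it has no other arrays.

For $m\geq1$, the system $\thin(S)$ has dimension $m-1$ and the same ordered ground set as $S$.
A \emph{half} of an array $a$ of $S$ is an array
\[
x\mapsto a\bigl(x\,f(x)\bigr)\qquad(x\in\{0,1\}^{m-1}),
\]
where $f\colon\{0,1\}^{m-1}\to\{0,1\}$ is any function.
In other words, a half keeps one entry from each pair $\{a(x0),a(x1)\}$.
The arrays of $\thin(S)$ are all halves of all arrays of $S$.

A system $S$ is \emph{$(K,\beta)$-spread} if, for every $K$-anchored family $\calB$ on $V(S)$, some array $a$ of $S$ satisfies $|B\cap a|\leq\beta|a|$ for all $B\in\calB$.
We show that joining preserves this property and that thinning loses little.

\begin{lemma}\label{lem:spread}
Let $\lambda$ and $m$ be positive integers, and let $S$ be a $(2^\lambda,\beta)$-spread system of dimension $m$.
Then $\join(S)$ is $(2^\lambda,\beta)$-spread, and $\thin(S)$ is $(2^\lambda,\beta+\eta_m)$-spread, where
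\[
\eta_m=\sqrt{\frac{\lambda+m}{2^m}}.
\]
\end{lemma}

\begin{proof}
Let $\calB$ be a $2^\lambda$-anchored family on $V(\join(S))$.
Restricting $\calB$ to the root, we find an array $a$ of the root with $|B\cap a|\leq\beta2^m$ for all $B\in\calB$.
Restricting $\calB$ to the child $S_a$, we find an array $b$ of $S_a$ with the same property.
The array formed from $a$ and $b$ meets every $B\in\calB$ in at most $\beta2^{m+1}$ entries.
This proves the first assertion.

For the second, let $\calB$ be a $2^\lambda$-anchored family on $V(S)$, and choose an array $a$ of $S$ with $|B\cap a|\leq\beta2^m$ for all $B\in\calB$.
Put $p=2^{m-1}$.
The array $a$ has $2^p$ halves, each with $p$ entries.
Say that $B\in\calB$ \emph{spoils} a half if it contains more than $(\beta+\eta_m)p$ of its entries.

We bound the number of halves that a fixed $B$ spoils.
For a uniformly random half, the number $X$ of its entries in $B$ is a sum of $p$ independent variables with values in $\{0,1\}$, and $\mathbb EX=|B\cap a|/2\leq\beta p$.
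Hoeffding's inequality~\cite{Hoe63} states that such a sum satisfies $\Pr(X\geq\mathbb EX+\eta p)\leq e^{-2\eta^2p}$ for all $\eta>0$.
As $2\eta_m^2p=\lambda+m$, the set $B$ spoils at most
\begin{equation}\label{eq:congestion}
e^{-(\lambda+m)}\,2^p
\end{equation}
halves.

Apply~\ref{A2} to the set $W$ of entries of $a$.
The family $\calB_W$ has at most $2^{\lambda+m}$ members.
By~\eqref{eq:congestion}, together they spoil at most $(2/e)^{\lambda+m}2^p<2^p$ halves.
Choose a half that none of them spoils.
If some $B\in\calB$ spoiled it, then so would a member of $\calB_W$ containing $B\cap W$.
Hence this half is the required array of $\thin(S)$.
\end{proof}

We can now define the graphs.
For an integer $k\geq80$, set
\[
h=\left\lfloor\frac{2^{k-16}}{k^3}\right\rfloor,\qquad
\lambda=2kh,\qquad
\ell=\lambda+1.
\]
These numbers satisfy
\begin{equation}\label{eq:parameters}
h\geq\frac{2^{k-17}}{k^3}\geq2^{k/2}
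\qquad\text{and}\qquad
k\leq\lambda\leq\frac{2^{k-15}}{k^2}.
\end{equation}
Let $S^{(\ell)}$ consist of a single array of dimension $\ell$ on an ordered set of $2^\ell$ elements.
For $m=\ell,\ell-1,\dots,k+1$, define
\begin{equation}\label{eq:recursion}
S^{(m-1)}=\thin\bigl((\thin\circ\join)^m(S^{(m)})\bigr).
\end{equation}
That is, we perform $m$ rounds of joining and thinning, and then thin once more.
The system $S^{(m)}$ has dimension $m$.
Finally, let $G_k=G(\calA,h)$, where $U=V(S^{(k)})$ and $\calA$ is the family of arrays of $S^{(k)}$, regarded as sets of size $2^k$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions on strong coloring numbers, expansion, and separators are Theorem~\ref{thm:upper} and Corollary~\ref{cor:separators} in the next section.
Here we prove the assertions on twin-width.

By~\ref{A1}, the system $S^{(\ell)}$ is $(2^\lambda,\frac12)$-spread.
Step~\eqref{eq:recursion} thins $m$ systems of dimension $m+1$ and one of dimension $m$.
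Since $\eta_{m+1}\leq\eta_m$, Lemma~\ref{lem:spread} shows that $S^{(k)}$ is $(2^\lambda,\beta)$-spread for
\[
\beta=\frac12+\sum_{m=k+1}^{\ell}(m+1)\eta_m.
\]
For $m=k+i$ with $i\geq1$, we have $m+1\leq k(i+1)$ and $\lambda+m\leq\lambda(i+2)\leq\lambda(i+1)^2$.
Using~\eqref{eq:parameters} and the identity $\sum_{i\geq0}(i+1)^2x^i=(1+x)/(1-x)^3$ at $x=2^{-1/2}$, we obtain
\[
\beta\leq\frac12+k\sqrt{\frac{\lambda}{2^k}}\,\sum_{i\geq1}(i+1)^2\,2^{-i/2}
\leq\frac12+2^{-15/2}\cdot70<1.
\]

Suppose that $\tww(G_k)\leq4^k-2$.
Apply Lemma~\ref{lem:balls} with $M=2^k$ and $D=4^k$, so that $D^h=2^\lambda$.
We get a $2^\lambda$-anchored family such that every array of $S^{(k)}$ lies entirely inside one of its members.
This contradicts $\beta<1$.
Hence $\tww(G_k)\geq4^k-1$.

To estimate the size of $G_k$, follow the largest of three numbers through the construction: the size of the ground set, the number of arrays, and $2^{2^\ell}$.
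Initially this maximum is $2^{2^\ell}$.
All dimensions are at most $\ell+1$, so an array has at most $2^{2^\ell}$ halves, and each operation at most cubes the maximum.
There are at most $(\ell+1)^2$ operations, so its final value $N$ satisfies $\log\log N\leq\ell+2(\ell+1)^2$.
Moreover, $|V(G_k)|\leq N+2^khN\leq N^2$.
Since $\ell+1\leq2^{k-2}$ by~\eqref{eq:parameters}, it follows that
\[
\log\log|V(G_k)|\leq3(\ell+1)^2\leq4^k-1.\qedhere
\]
\end{proof}

\section{Upper bound for strong coloring numbers and separators}\label{sec:upper}

We have seen that step~\eqref{eq:recursion} barely affects how spread a system is.
In this section we show that the same step doubles the distances relevant to strong reachability.
After $m$ rounds, no array has two entries in the same copy of $S^{(m)}$.
A path therefore needs two edges to imitate one edge of that copy.
In exchange, each round lets a vertex reach only $2^m$ additional earlier vertices.
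Distances and array sizes thus double together as we go back through the construction, and this leads to an almost linear bound.

To make this precise, let $\Gamma(S)$ be the graph on $V(S)$ in which two distinct vertices are adjacent if they are entries of a common array of $S$.
With $\sigma$ denoting the ordering of $S$, put
\[
s_r(S)=\max_{v\in V(S)}\bigl|\SReach_r[\Gamma(S),\sigma,v]\bigr|.
\]
We say that $v$ \emph{reaches} $u$ if $u\in\SReach_r[\Gamma(S),\sigma,v]$ for some $r$.

\begin{lemma}\label{lem:doubling}
Let $S$ be a system of dimension $m\geq1$, and let $S'=\thin((\thin\circ\join)^m(S))$.
Then, for every $r\geq0$,
\[
s_r(S')\leq m2^m+s_{\lfloor r/2\rfloor}(S).
\]
\end{lemma}

\begin{proof}
For $0\leq i\leq m$, let $T_i=(\thin\circ\join)^i(S)$.
This system has dimension $m$.
Its ground set is a disjoint union of copies of $V(S)$, which we call \emph{blocks}.
Each block is an interval of the ordering and is ordered as in $S$.
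We prove the following properties of $T_i$ by induction on $i$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{outside} Every vertex reaches at most $i2^m$ vertices outside its own block.
\item\label{inside} If two distinct vertices of a block $C$ are joined by a path in $\Gamma(T_i)$ whose internal vertices, if any, all come after $C$, then they are adjacent in the copy of $\Gamma(S)$ on $C$.
\item\label{prefix} If two entries $a(x)$ and $a(y)$ of an array lie in the same block, then $x$ and $y$ agree in their first $i$ letters.
\end{enumerate}
For $i=0$ there is only one block, and all three properties hold.

Let $i<m$, and consider $\join(T_i)$.
Its graph induces a copy of $\Gamma(T_i)$ on the root and on each child.
Every other edge joins an entry of an array $a$ of the root to a vertex of the child indexed by $a$.
We make two observations about paths in this graph.

First, take a path with both ends in the root.
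A maximal subpath outside the root lies in one child, say the one indexed by $a$.
The vertices just before and after this subpath are distinct entries of $a$, so they are adjacent.
Deleting all such subpaths gives a path in the root that has the same ends and uses only vertices of the original path.
Since the root comes first in the ordering, \ref{outside} and~\ref{inside} carry over unchanged to the vertices and blocks of the root.

Second, take a path that starts at a vertex $v$ of the child indexed by $a$ and whose internal vertices come after $v$.
No internal vertex lies in the root.
So the path stays in that child, except that its last vertex may be one of the $2^m$ entries of $a$.
Hence~\ref{inside} carries over to the blocks of the child, and~\ref{outside} holds for its vertices with the bound $(i+1)2^m$.

In an array of $\join(T_i)$, two entries whose indices have different first letters lie in different copies of $T_i$.
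So~\ref{prefix} holds for $\join(T_i)$ with $i+1$ in place of $i$.
Thinning only removes edges from the graph, and it keeps the first $m\geq i+1$ letters of each index.
Thus $T_{i+1}$ has all three properties, and the induction is complete.

By~\ref{prefix}, every block is an independent set of $\Gamma(T_m)$.
Let $v$ be a vertex of a block $C$, and let $Q$ be a path witnessing that some $u\in C$ belongs to $\SReach_r[\Gamma(T_m),\sigma,v]$.
Every vertex of $Q$ lies in $C$ or comes after $C$.
Consecutive visits of $Q$ to $C$ are at least two edges apart on $Q$, and by~\ref{inside} they are adjacent in the copy of $\Gamma(S)$ on $C$.
These visits therefore form a path from $v$ to $u$ in that copy, with at most $\lfloor r/2\rfloor$ edges and with all internal vertices after $v$.
So there are at most $s_{\lfloor r/2\rfloor}(S)$ possibilities for $u$.
Together with~\ref{outside}, this gives the stated bound for $T_m$.
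It also holds for $S'$, since $\Gamma(S')$ is a spanning subgraph of $\Gamma(T_m)$.
\end{proof}

\begin{thm}\label{thm:upper}
For all integers $k\geq80$ and $r\geq2$, we have $\scol_r(G_k)\leq2^{23}\,r\log^4r$.
\end{thm}

\begin{proof}
Let $q\geq1$ be an integer, and put $j=\min\{\ell,\,k+1+\lfloor\log q\rfloor\}$.
Apply Lemma~\ref{lem:doubling} a total of $j-k$ times, starting from $s_q(S^{(k)})$.
At the end, either the radius has dropped to $0$ or we have arrived at $S^{(\ell)}$.
In both cases the remaining term is at most $2^j$.
Consequently,
\begin{equation}\label{eq:terminals}
s_q(S^{(k)})\leq2^j+\sum_{m=k+1}^{j}m2^m\leq j2^{j+1}\leq2^{k+2}q\,(k+1+\log q).
\end{equation}

Let $\sigma$ list first the terminals of $G_k$, ordered as in $S^{(k)}$, then the centers, and then all other vertices.
We bound the size of $R=\SReach_r[G_k,\sigma,v]$ for each kind of vertex $v$.

If $v$ is neither a terminal nor a center, then it is internal to a path whose ends precede $v$ and whose internal vertices have degree $2$.
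The set $R$ contains $v$ and at most one vertex in each direction, so $|R|\leq3$.

If $v=c_A$ is a center, then no witnessing path has a terminal as an internal vertex.
Hence $R=\{v\}$ for $r<h$, and $R=\{v\}\cup A$ otherwise.

If $v$ is a terminal, then $R$ consists of terminals.
Consecutive terminals on a path of $G_k$ are exactly $2h$ edges apart on that path, and they are adjacent in $\Gamma(S^{(k)})$.
Hence $|R|\leq s_q(S^{(k)})$ with $q=\lfloor r/(2h)\rfloor$, where $s_0(S^{(k)})=1$.

For $r<h$, we conclude that $|R|\leq3$.
For $r\geq h$, the three cases and~\eqref{eq:terminals} give
\[
|R|\leq\frac{2^{k+1}}{h}\,r\,(k+\log r).
\]
By~\eqref{eq:parameters}, we have $2^{k+1}/h\leq2^{18}k^3$ and $k\leq2\log h\leq2\log r$.
So $|R|\leq24\cdot2^{18}\,r\log^4r\leq2^{23}\,r\log^4r$.
\end{proof}

To pass to expansion and separators, we use a known argument.
Versions of it appear in~\cite{Zhu09}, \cite[Theorem~6]{BCEJM}, and~\cite[Lemma~2]{MU26}.
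Two vertex sets \emph{touch} if they intersect or an edge joins them.

\begin{lemma}\label{lem:touch}
Let $\calF$ be a nonempty family of vertex sets of a graph $H$, each inducing a connected subgraph of radius at most $\rho$.
Then there are $F_0\in\calF$ and a set of at most $\scol_{4\rho+1}(H)$ vertices that meets every member of $\calF$ touching $F_0$.
\end{lemma}

\begin{proof}
Take an ordering $\sigma$ that attains $\scol_{4\rho+1}(H)$, and choose $F_0\in\calF$ whose first vertex $v$ is as late as possible.
We show that $\SReach_{4\rho+1}[H,\sigma,v]$ meets every $F\in\calF$ touching $F_0$.
This is clear if $v\in F$.
Otherwise the first vertex $w$ of $F$ precedes $v$, and $H[F_0\cup F]$ contains a path from $v$ to $w$ with at most $4\rho+1$ edges.
Follow this path from $v$ until it first meets a vertex that precedes $v$.
That vertex belongs to $\SReach_{4\rho+1}[H,\sigma,v]$.
It is not in $F_0$, so it lies in $F$.
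\end{proof}

\begin{cor}\label{cor:separators}
Every $n$-vertex graph $H\in\calC$ satisfies $\nabla_r(H)=\mathcal O(r\log^4r)$ and has a balanced separator of size $\mathcal O(\sqrt n\log^4n)$, with absolute implied constants.
\end{cor}

\begin{proof}
Passing to a subgraph cannot increase strong coloring numbers, so the bound of Theorem~\ref{thm:upper} holds for $H$.
Applied to the branch sets of a depth-$r$ minor of $H$, Lemma~\ref{lem:touch} shows that the minor has a vertex of degree at most $\scol_{4r+1}(H)$.
The same is true of all subgraphs of the minor.
Hence $\nabla_r(H)\leq\scol_{4r+1}(H)$.

For the separator, assume $n\geq16$, and put $\rho=\lceil\sqrt n\rceil$ and $\delta=(\log n)/\rho\leq1$.
Consider all vertex sets that have more than $n/2$ elements and induce a connected subgraph of radius at most $\rho$.
Any two of them intersect.
By Lemma~\ref{lem:touch}, some set $X$ of at most $\scol_{4\rho+1}(H)$ vertices meets them all.
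(If there are no such sets, take $X=\emptyset$.)

Starting from $H-X$, repeat the following until no vertex is left.
Pick a vertex of the current graph, and let $N_i$ be the set of vertices at distance at most $i$ from it in that graph.
Since $(1+\delta)^\rho\geq2^{\delta\rho}=n$, there is an $i<\rho$ with $|N_{i+1}\setminus N_i|\leq\delta|N_i|$.
Mark the vertices of $N_{i+1}\setminus N_i$ and delete $N_{i+1}$.
The set $N_i$ induces a subgraph of radius at most $\rho$ and avoids $X$, so $|N_i|\leq n/2$.

After removing $X$ and all marked vertices from $H$, each component lies inside one of the chosen sets $N_i$.
These sets are disjoint, so at most $\delta n\leq\sqrt n\log n$ vertices are marked.
We have found a balanced separator of size at most $\scol_{4\rho+1}(H)+\sqrt n\log n=\mathcal O(\sqrt n\log^4n)$.
\end{proof}

\section*{Statement of AI use}
The results and the text of this paper were produced by Claude, an AI model developed by Anthropic.

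\begin{thebibliography}{99}

\bibitem{BFLP}
\'E.~Bonnet, F.~Foucaud, T.~Lehtil\"a, and A.~Parreau.
Neighbourhood complexity of graphs of bounded twin-width.
{\em European Journal of Combinatorics}, 115, 2024.

\bibitem{TwwII}
\'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width II: small classes.
{\em Combinatorial Theory}, 2(2), 2022.

\bibitem{TwwVII}
\'E.~Bonnet, C.~Geniet, R.~Tessera, and S.~Thomass\'e.
Twin-width VII: groups.
arXiv:2204.12330, 2022.

\bibitem{TwwI}
\'E.~Bonnet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant.
Twin-width I: tractable FO model checking.
{\em Journal of the ACM}, 69(1), 2022.

\bibitem{BCEJM}
N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, and P.~Micek.
Shallow brambles.
{\em Discrete Mathematics \& Theoretical Computer Science}, 27(3), 2025.

\bibitem{Bur65}
J.~P. Burling.
{\em On coloring problems of families of polytopes}.
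PhD thesis, University of Colorado, 1965.

\bibitem{DEHMW}
V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, and D.~R. Wood.
Stack-number is not bounded by queue-number.
{\em Combinatorica}, 42:151--164, 2022.

\bibitem{DN10}
Z.~Dvo\v{r}\'ak and S.~Norine.
Small graph classes and bounded expansion.
{\em Journal of Combinatorial Theory, Series B}, 100(2):171--175, 2010.

\bibitem{DN16}
Z.~Dvo\v{r}\'ak and S.~Norin.
Strongly sublinear separators and polynomial expansion.
{\em SIAM Journal on Discrete Mathematics}, 30(2):1095--1101, 2016.

\bibitem{GKRSS}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos.
Coloring and covering nowhere dense graphs.
{\em SIAM Journal on Discrete Mathematics}, 32(4):2467--2481, 2018.

\bibitem{HOQRS}
J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz.
On the generalised colouring numbers of graphs that exclude a fixed minor.
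{\em European Journal of Combinatorics}, 66:129--144, 2017.

\bibitem{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{KY03}
H.~A. Kierstead and D.~Yang.
Orderings on graphs and game coloring number.
{\em Order}, 20(3):255--264, 2003.

\bibitem{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
{\em SIAM Journal on Applied Mathematics}, 36(2):177--189, 1979.

\bibitem{Mat95}
J.~Matou\v{s}ek.
Approximations and optimal geometric divide-and-conquer.
{\em Journal of Computer and System Sciences}, 50(2):203--208, 1995.

\bibitem{MU26}
P.~Micek and T.~Ueckerdt.
Strong coloring numbers of grids.
arXiv:2610.21506, 2026.

\bibitem{MP80}
J.~I. Munro and M.~S. Paterson.
Selection and sorting with limited storage.
{\em Theoretical Computer Science}, 12(3):315--323, 1980.

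\bibitem{Zhu09}
X.~Zhu.
Colouring graphs with bounded generalized colouring number.
{\em Discrete Mathematics}, 309(18):5562--5568, 2009.

\end{thebibliography}

\end{document}
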